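\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\AME}{\mathrm{AME}}

\title{The order of accuracy of the pair approximation and of the approximate master equation on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Markov process on the $d$-regular tree in which each vertex takes finitely many states and jumps at rates that depend smoothly on the empirical law of its neighbours. Let $\mu_t$ be the law of one vertex, and let $\mu^{\PA}_t$ and $\mu^{\AME}_t$ be the predictions of the pair approximation and of the approximate master equation. We prove that
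\[
|\mu_t-\mu_t^{\PA}|=O(d^{-2}),\qquad |\mu_t-\mu_t^{\AME}|=O(d^{-3}).
\]
The bounds hold on bounded time intervals. They hold uniformly over all times if the mean-field trajectory converges to a linearly stable interior equilibrium and a vertex with frozen neighbours forgets its state at a uniform rate. The interaction need not be weak. Both exponents are optimal: for the supercritical contact process we compute the leading long-time error of each closure. The main tool is a time-uniform bound on joint cumulants, which gains a factor $1/d$ for each edge of the subtree spanned by the vertices involved.
\end{abstract}

\section{Introduction}

This paper determines how accurate the two standard moment closures for stochastic dynamics on sparse networks are. We work on the $d$-regular tree $\bT_d$, which is the local limit of random $d$-regular graphs, and we measure the error in powers of $h=1/d$.

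Let $S$ be a finite set and let $\Delta\subset\bR^S$ be the simplex of probability row vectors, with vertices $e_a$, $a\in S$. For each $m\in\Delta$ let $Q(m)$ be a rate matrix on $S$. We study the process $X$ on $S^{\bT_d}$ with generator
\begin{equation}\label{gen}
Lf(x)=\sum_v\sum_{b\in S}Q_{x_vb}(M_v(x))\,\big(f(x^{v,b})-f(x)\big),\qquad M_v(x)=h\sum_{u\sim v}e_{x_u},
\end{equation}
where $x^{v,b}$ is $x$ with the state of $v$ replaced by $b$. The initial states are independent with law $m(0)$. Examples include the contact process (the SIS epidemic), nonlinear voter models, and Glauber dynamics with couplings of order $1/d$. At each fixed time, the frequencies of local patterns on a large random $d$-regular graph converge to the marginals of $X_t$; see \cite{GR}.

These marginals do not satisfy closed equations. The crudest remedy treats all vertices as independent, and leads to the mean-field equation
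\begin{equation}\label{mf}
\dot m=m\,Q(m).
\end{equation}
The \emph{pair approximation} (PA) follows the law of an edge, and treats the neighbours of a vertex as conditionally independent \cite{MOSS,KMS}. The \emph{approximate master equation} (AME), also called the effective degree or neighbourhood model, follows the joint law of a vertex and all its neighbours \cite{Mar,Lin,G1,G2,FG}. It is the analogue for jump processes of the Markov local-field equation of \cite{HR}, which is itself a Markovian version of the exact, path-dependent equation of \cite{LRW}.

Simulations show that the PA improves considerably on \eqref{mf}, and that the AME improves on the PA \cite{G1,G2,KHCP}. Proving error estimates for moment closures is a long-standing problem; it is question (Q2) in the review \cite{Ku}. For mean-field approximations on networks it is now well understood. Bounds were obtained in \cite{SK,HK}, and Keliger and R\'ath \cite{KR} established the sharp order $1/d$. For the finer closures, the known results mainly identify special cases. Pair closures are exact for SIR epidemics on trees \cite{SKWS}, and the PA and the AME agree for some monotone dynamics and for the steady states of reversible ones \cite{G2}. We know of no result giving the order of the error of either closure when vertices can return to earlier states, even for the contact process on a bounded time interval.

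Our main result, Theorem \ref{main}, shows that the errors of the PA and of the AME are $O(d^{-2})$ and $O(d^{-3})$. Under a stability condition these bounds are uniform in time. Theorem \ref{sharp} shows that neither exponent can be improved.

The proof rests on an estimate for cumulants. On the complete graph with $N$ vertices, the joint cumulant of $n$ particles is of order $N^{1-n}$ \cite{PPS,Du}. On a tree, the exponent $n-1$ has to be replaced by the number of edges needed to connect the particles (Theorem \ref{decay}). We obtain this by switching edges off, as in a cluster expansion \cite{GJS}, and bounding mixed differences of the solution of the backward equation. Bounds on higher derivatives of backward equations are an established route to weak error expansions; see \cite{TT} for time discretisation and \cite{CST} for McKean--Vlasov particle systems. Uniformity in time comes from the spectral radius $O(d^{-1/2})$ of the random walk on the tree \cite{Ke}. A perturbation may grow exponentially, but it moves away and dies out locally, as in the weak survival phase of the contact process \cite{Pe}. The same estimate applies to the Markov chain on a star that underlies the AME. This lets us compare the process and its closures through one differential equation whose dimension does not depend on $d$.

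The results concern regular trees, smooth rates and large degree. We do not treat graphs with many short cycles or with heterogeneous degrees, and our time-uniform constants are not controlled near a bifurcation of \eqref{mf}.

In summary, the paper gives the time-uniform cumulant bound, the orders of accuracy of the PA and the AME, and their leading errors for the contact process. Along the way we obtain a time-uniform expansion of the one-vertex law to all orders in $1/d$ (Theorem \ref{expansion}). Corrections to steady states of mean-field models in powers of $1/N$ were studied in \cite{GVH}, and a formal large-degree expansion for the contact process on lattices appears in \cite{DM}.

\subsection{The contact process and the cost of accuracy}

Let $S=\{0,1\}$, $Q_{10}=1$ and $Q_{01}(m)=\lambda m_1$, with $\lambda>1$. Each infected vertex then infects each neighbour at rate $\lambda/d$. Write $\rho_t$ for the density of infected vertices, and $\rho^{\mathrm{MF}}_t$ for its mean-field prediction. Theorem \ref{sharp} states that, in the limit of large time,
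\begin{equation}\label{constants}
\begin{aligned}
\rho^{\mathrm{MF}}_t-\rho_t&=\frac1{\lambda^2d}+O(d^{-2}),\\
\rho^{\PA}_t-\rho_t&=\frac1{3\lambda^3d^2}+O(d^{-3}),\\
\rho^{\AME}_t-\rho_t&=\frac{3\lambda+2}{27\lambda^5d^3}+O(d^{-4}).
\end{aligned}
\end{equation}
In particular, all three overestimate the endemic density when $d$ is large.

For two states the AME consists of $2(d+1)$ equations. The system of Theorem \ref{expansion} reaches the same order of accuracy with four equations, and the order $d^{-4}$ with nine, whatever the value of $d$.

\paragraph{Notations.}
\begin{itemize}
\item $H$ is the space of row vectors in $\bR^S$ with zero sum. Its dual $V=\bR^S/\bR\mathbf 1$ is the space of functions modulo constants. Rate matrices act on both.
\item For a finite nonempty set $A$ of vertices of a tree, $\tau(A)$ is the smallest subtree containing $A$, and $s(A)$ is its number of edges. Note that $|A|\le s(A)+1$.
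\item We put $\xi_v=e_{x_v}$. The symbol $\kappa(\cdot)$ denotes a joint cumulant, and $\kappa_A=\kappa((\xi_v)_{v\in A})$. This tensor lies in $H^{\otimes A}$ when $|A|\ge2$.
\item An \emph{invariant field} is a law on $S^{\bT_d}$ that is invariant under all automorphisms of the tree. Its vertex and edge marginals are $\mu$ and $p$, and we put $\eta_v=\xi_v-\mu$ and $Y_v=M_v-\mu$. The law $\pi_t$ of $X_t$ is an invariant field.
\item Constants, including those in $O(\cdot)$, may depend on the model, the time horizon and the size of the subtrees involved. They never depend on $d$ or $t$.
\end{itemize}

\section{Method of error analysis}

We assume throughout:
\begin{itemize}
\item[(Reg)] $Q$ is the restriction to $\Delta$ of a smooth map from $\bR^S$ to the matrices with zero row sums, and all entries of $m(0)$ are positive.
\end{itemize}
We fix a horizon $T\in(0,\infty]$ and work on $[0,T)$. When $T=\infty$ we also assume:
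\begin{itemize}
\item[(Stab)] (a) The solution $m(t)$ of \eqref{mf} converges to a vector $m_*$ with positive entries. All eigenvalues on $H$ of the derivative of $m\mapsto mQ(m)$ at $m_*$ have negative real part.

(b) There are $c>0$ and a norm on $V$ such that $\|e^{tQ(m)}\|_{V\to V}\le e^{-ct}$ for all $t\ge0$ and $m\in\Delta$.
\end{itemize}
Condition (b) concerns a single vertex with frozen neighbours. For two states it says that $Q_{01}+Q_{10}>0$ on $\Delta$. It also holds if some state is reached from every other state at a positive rate for all $m\in\Delta$. Equation \eqref{mf} may have several stable equilibria.

When $T<\infty$ we put $c=0$ and give $V$ the oscillation norm, which no Markov semigroup increases. In both cases
\begin{equation}\label{Lambda}
\Lambda:=\int_0^Te^{-ct/2}\,dt<\infty\qquad\text{and}\qquad \inf_{t<T}\,\min_{a\in S}m_a(t)>0 .
\end{equation}

\subsection{Cumulants on a tree}

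\subsubsection{Tree decay}

\begin{definition}
A family of laws on trees, indexed by $d$ and possibly by $t$, has \emph{tree decay} if there are constants $C_s$ such that $|\kappa_A|\le C_{s(A)}h^{s(A)}$ for all $A$.
\end{definition}

We verify this property by cutting edges. Let $E_0$ be the edge set of $\tau(A)$ and let $\varepsilon\in\{0,1\}^{E_0}$. For a function $g(\varepsilon)$, let $R_eg$ be its value with $\varepsilon_e$ set to $0$, and put $\nabla_e=1-R_e$. Products of these operators over $e\in E$ are written $R_E$ and $\nabla_E$. Iterating $\nabla_e(fg)=(R_ef)\nabla_eg+(\nabla_ef)g$ gives
\begin{equation}\label{leibniz}
\nabla_E(fg)=\sum_{W\subset E}(\nabla_WR_{E\setminus W}f)\,\nabla_{E\setminus W}g .
\end{equation}
We call $g$ \emph{regular} if $\nabla_Eg=O(h^{|E|})$ for all $E\subset E_0$.

\begin{lemma}\label{cut}
Sums and products of regular functions are regular, and so is the reciprocal of a regular function that is bounded away from zero.

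Let $(\pi^\varepsilon)$ be laws on $S^{\tau(A)}$ such that each $\varepsilon\mapsto\pi^\varepsilon(x)$ is regular, and such that the two sides of $e$ are independent whenever $\varepsilon_e=0$. Then $\kappa_A(\pi^{\mathbf 1})=O(h^{s(A)})$.
\end{lemma}

\begin{proof}
Products are handled by \eqref{leibniz}. For reciprocals, apply \eqref{leibniz} to $g\cdot g^{-1}=1$ and use induction on $|E|$. Cumulants are polynomials in the probabilities, so $g(\varepsilon)=\kappa_A(\pi^\varepsilon)$ is regular. Every edge of $\tau(A)$ has points of $A$ on both sides, so $R_eg=0$ for all $e\in E_0$. Hence $g=\nabla_{E_0}g=O(h^{s(A)})$.
\end{proof}

We use the same notation for spin variables. Fix a reference state $o\in S$, and for a vertex $u$ put $R_uf(x)=f(x^{u,o})$ and $\nabla_u=1-R_u$.

\begin{theorem}[Tree decay along the dynamics]\label{decay}
Let $G$ be a finite tree with degrees at most $d$. Consider a Markov chain on $S^G$, on a time interval $[0,t_1)\subset[0,T)$, with independent initial states. Suppose that each vertex $v$ jumps according to a rate matrix $Q_v(t,x)$ that is continuous in $t$ and depends on $x$ only through the neighbours of $v$. Assume that
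\begin{enumerate}
\item[(i)] $\|e^{rQ_v(t,x)}\|_{V\to V}\le e^{-cr/2}$ for all $r\ge0$;
\item[(ii)] $|\nabla_IQ_v(t,x)|\le K_{|I|}h^{|I|}$ for every nonempty set $I$ of neighbours of $v$.
\end{enumerate}
Then the laws of the chain have tree decay. The constants depend only on $S$, the norm on $V$, $\Lambda$ and the sequence $(K_n)$.
\end{theorem}

The proof is given in Section \ref{proof}. By (Reg), the theorem applies to \eqref{gen} on any ball of $\bT_d$, with the vertices outside the ball frozen in state $o$. These processes converge to $X$ as the ball grows \cite[Ch.~I]{Li}. Therefore \emph{the family $(\pi_t)_{t<T}$ has tree decay}.

\subsubsection{The two closures}

A \emph{star law} is a strictly positive law $\nu(x_0;x_1,\dots,x_d)$ that is exchangeable in the leaves $1,\dots,d$ and whose marginal $p(x_0,x_1)$ is symmetric. We also write $\nu$ for its marginals on the centre and some of the leaves. For a finite subtree $\tau\subset\bT_d$ put
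\begin{equation}\label{glue}
\pi[\nu](x_\tau)=\frac{\prod_{v\in\tau}\nu\big(x_v;(x_u)_{u\in\tau,\,u\sim v}\big)}{\prod_{uv\text{ edge of }\tau}p(x_u,x_v)} .
\end{equation}
Summing over the state of a leaf of $\tau$ gives the same formula for the smaller tree. So \eqref{glue} defines an invariant field whose marginal on every star is $\nu$. In the special case $\nu=\mu(x_0)\prod_ip(x_i\,|\,x_0)$ we write $\pi[p]$. This is the tree-indexed Markov chain with edge law $p$.

\begin{definition}
The \emph{pair approximation} is $\pi_t^{\PA}=\pi[p_t]$, where
\[
\tfrac{d}{dt}\,p_t(f)=\pi[p_t](Lf)\quad\text{for all functions $f$ of one edge.}
\]
The \emph{approximate master equation} gives $\pi_t^{\AME}=\pi[\nu_t]$, where
\[
\tfrac{d}{dt}\,\nu_t(f)=\pi[\nu_t](Lf)\quad\text{for all functions $f$ of one star.}
\]
Both start from the product law with marginal $m(0)$.
\end{definition}

By \eqref{glue}, $\nu_t$ is the law of a Markov chain on the star. Its centre jumps according to $Q(M_0)$. When the centre is in state $b$, each leaf jumps according to the rate matrix $\Gamma_t(b)$ given by
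\begin{equation}\label{Gamma}
\Gamma_t(b)_{aa'}=\bE_{\nu_t}\big[Q_{aa'}(M_0)\,\big|\,x_0=a,\ x_1=b\big].
\end{equation}
Likewise, $p_t$ is the law of a chain on an edge whose endpoints jump according to \eqref{Gamma}, computed with conditionally independent leaves. For two states these are equations (1)--(2) and (4) of \cite{G2} on a regular network. The vector fields are smooth on positive laws and respect the required symmetries. Since the jump rates are bounded, solutions stay positive and exist for all times.

\begin{lemma}\label{extension}
Suppose that $p$ is bounded away from zero.
\begin{enumerate}
\item[(i)] If $p-\mu\otimes\mu=O(h)$, then $\pi[p]$ has tree decay.
\item[(ii)] If $\nu$ has tree decay on the star, then $\pi[\nu]$ has tree decay.
\end{enumerate}
\end{lemma}

\begin{proof}
For a law $\chi$ on a subtree of $\tau(A)$, let $\chi^\varepsilon$ be the product of its marginals on the components left after deleting the edges with $\varepsilon_e=0$. By Lemma \ref{cut}, it suffices to show that $\pi[p]^\varepsilon$ and $\pi[\nu]^\varepsilon$ are regular on $\tau(A)$. For (i) this follows from
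\[
\pi[p]^\varepsilon(x)=\prod_v\mu(x_v)\prod_{uv}\Big(1+\varepsilon_{uv}\Big(\frac{p(x_u,x_v)}{\mu(x_u)\mu(x_v)}-1\Big)\Big).
\]

For (ii), the moment--cumulant formula gives
\[
\chi^\varepsilon(x)=\sum_{\mathcal P}\ \prod_{B\in\mathcal P}\kappa_B(x_B)\prod_{e\in\bigcup_{B\in\mathcal P}\tau(B)}\varepsilon_e,
\]
where $\mathcal P$ runs over the partitions of the vertex set. The operator $\nabla_E$ kills a term unless the trees $\tau(B)$ cover $E$, in which case $\sum_Bs(B)\ge|E|$. So $\chi^\varepsilon$ is regular if $\chi$ has tree decay. This applies to each factor in \eqref{glue}.

Now replace each such factor $\chi$ by $\chi^\varepsilon$. A deleted edge $uv$ contributes $\mu(x_u)\mu(x_v)$ to both numerator and denominator. What remains is the product of \eqref{glue} over the components, which is $\pi[\nu]^\varepsilon$. It is therefore regular by Lemma \ref{cut}.
\end{proof}

\subsection{Cumulant equations along the dynamics}

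For an invariant field $\pi$, define
\begin{equation}\label{G}
\cG_A(\pi)=\sum_{v\in A}\kappa\big(\xi_vQ(M_v),(\xi_w)_{w\in A\setminus v}\big),
\end{equation}
where the first argument occupies the tensor factor $v$. We have $L\xi_v=\xi_vQ(M_v)$. Since vertices jump one at a time, $L$ obeys the product rule on functions of distinct vertices. Differentiating the moment--cumulant formula thus gives
\begin{equation}\label{cumeq}
\dot\kappa_A=\cG_A .
\end{equation}
This holds along $\pi_t$ for every $A$, along $\pi^{\PA}_t$ when $A$ lies in an edge, and along $\pi_t^{\AME}$ when $A$ lies in a star.

Fix $k\ge0$, and let $d$ be large in terms of $k$. Put $Z_k(\pi)=(\kappa_A)_{s(A)\le k}$. This vector belongs to the affine space $\cZ_k$ of automorphism-invariant families $z=(z_A)_{s(A)\le k}$ whose one-vertex component has sum one and whose other components lie in $H^{\otimes A}$. There are finitely many types of sets $A$, so $\cZ_k$ is finite-dimensional and does not depend on $d$. We write $(m,0)$ for the element with one-vertex component $m$ and all other components zero, and we put $\bar z(t)=(m(t),0)$.

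\begin{lemma}\label{consistency}
There is a vector field $F_k(z,h)$ on $\cZ_k$, smooth in $(z,h)\in\cZ_k\times\bR$, with the following properties.
\begin{enumerate}
\item[(i)] For invariant fields with tree decay,
\[
(\cG_A(\pi))_{s(A)\le k}=F_k(Z_k(\pi),h)+O(h^{k+1}).
\]
The implicit constant depends on $\pi$ only through its decay constants.
\item[(ii)] $F_k((m,0),0)=(mQ(m),0)$. The derivative $D_zF_k((m,0),0)$ is block triangular when the sets $A$ are ordered by $s(A)$. Its diagonal blocks are the derivative of $m\mapsto mQ(m)$ and, for $|A|\ge2$, the sum over $v\in A$ of $Q(m)$ acting on the factor $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\cZ_k$ have one-vertex component $m$, and put $z_A=0$ for $s(A)>k$. The moment--cumulant formula turns this family into consistent signed measures of mass one. Define $F_k(z,h)$ by evaluating \eqref{G} for these signed measures, with $Q$ replaced by its Taylor polynomial of degree $2k+1$ at $m$. Its component $A$ is
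\begin{equation}\label{F}
\sum_{v\in A}\sum_{j=0}^{2k+1}\frac{h^j}{j!}\sum_{u_1,\dots,u_j\sim v}\kappa\big(\xi_vD^jQ(m)[\eta_{u_1},\dots,\eta_{u_j}],(\xi_w)_{w\in A\setminus v}\big).
\end{equation}
A summand depends only on which of the $u_i$ coincide with each other or with given vertices of $\tau(A)$. The number of tuples with a given pattern is a polynomial in $d$ of degree at most $j$. Hence \eqref{F} is a polynomial in $h$ with coefficients smooth in $z$.

(i) We first claim that tree decay implies $\bE|Y_v|^{2n}=O(h^n)$. Expand $\bE Y_v^{\otimes2n}$ as $h^{2n}$ times a sum over tuples of neighbours. Consider a tuple in which $\ell$ vertices occur once and $\ell'\le n$ vertices occur more than once. Expand its expectation in cumulants of these $\ell+\ell'$ vertices. A vertex that occurs once cannot form a singleton block, because $\eta_u$ is centred. A block $B$ of at least two neighbours of $v$ has $s(B)=|B|$. So the expectation is $O(h^\ell)$. There are $O(d^{\ell+\ell'})$ such tuples, which proves the claim.

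It follows that the Taylor remainder contributes $O(h^{k+1})$ to \eqref{G}. What is left is \eqref{F}, evaluated with the true cumulants of $\pi$. For each $v$ and $j$ this is an average of polynomials in the $\kappa_B$, $B\subset A\cup\{u_1,\dots,u_j\}$. Setting to zero those with $s(B)>k$ changes it by $O(h^{k+1})$.

(ii) At $h=0$ the only surviving pattern consists of distinct $u_i$ outside $\tau(A)$. The terms with $j=0$ give the stated value and the stated diagonal blocks.

For $j\ge1$ we use the formula for cumulants of products \cite{LS}. It expresses the summand through products of cumulants over those partitions of $A\cup\{u_1,\dots,u_j\}$ in which every block meets $\{v,u_1,\dots,u_j\}$. Since the $\eta_{u_i}$ are centred, the only possible singleton is $\{v\}$. A product with two or more non-singleton blocks vanishes to second order at $(m,0)$. If there is only one such block $B$, it contains $A\setminus v$ and all the $u_i$, so $s(B)>s(A)$. Such a term vanishes at $(m,0)$ and contributes only above the diagonal.
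\end{proof}

We call a $C^1$ curve $y$ in $\cZ_k$ a \emph{$\delta$-solution} if $y(0)=\bar z(0)$ and $|\dot y-F_k(y,h)|\le\delta$.

\begin{lemma}\label{stability}
There are $C_*,\delta_*>0$ such that, if $h,\delta\le\delta_*$, any two $\delta$-solutions $y,y'$ on an interval $[0,t_1)\subset[0,T)$ satisfy
\[
\sup_{t<t_1}|y-\bar z|\le C_*(h+\delta),\qquad \sup_{t<t_1}|y-y'|\le C_*\delta .
\]
\end{lemma}

\begin{proof}
Let $U(t,r)$ be the propagator of the linear equation with matrix $D_zF_k(\bar z(t),0)$. Then
\begin{equation}\label{U}
\sup_{t<T}\int_0^t|U(t,r)|\,dr<\infty .
\end{equation}
This is clear if $T<\infty$. If $T=\infty$, the matrix converges as $t\to\infty$. By Lemma \ref{consistency}(ii) and (Stab), all eigenvalues of the limit have negative real part. A quadratic Lyapunov function for the limit then shows that $U(t,r)$ decays exponentially in $t-r$.

The curve $\bar z$ solves $\dot z=F_k(z,0)$. Put $\omega(t)=\sup_{r\le t}|y(r)-\bar z(r)|$. Variation of constants and \eqref{U} give $\omega\le C(h+\delta+\omega^2)$ as long as $\omega\le1$. Since $\omega$ is continuous and $\omega(0)=0$, the first bound follows when $h+\delta$ is small.

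On the segment from $y$ to $y'$, the derivative $D_zF_k(\cdot,h)$ now differs from $D_zF_k(\bar z,0)$ by $O(h+\delta)$. Hence $\sup|y-y'|\le C\delta+C(h+\delta)\sup|y-y'|$, which gives the second bound.
\end{proof}

\begin{theorem}[Expansion in the inverse degree]\label{expansion}
Assume (Reg), and (Stab) if $T=\infty$. For every $k\ge0$ and all large $d$, the solution of $\dot z=F_k(z,1/d)$ with $z(0)=\bar z(0)$ exists on $[0,T)$, and $Z_k(\pi_t)=z(t)+O(d^{-k-1})$. Moreover, there are bounded functions $m^{(j)}$ on $[0,T)$, independent of $d$, such that
\[
\mu_t=m(t)+\sum_{j=1}^k\frac{m^{(j)}(t)}{d^j}+O(d^{-k-1}).
\]
\end{theorem}

\begin{proof}
By \eqref{cumeq}, tree decay and Lemma \ref{consistency}(i), the curve $Z_k(\pi_t)$ is an $O(h^{k+1})$-solution. Lemma \ref{stability} shows that $z$ stays bounded, so it exists on $[0,T)$, and gives the first estimate.

Next insert $y=\bar z+\sum_{j=1}^kh^jz^{(j)}$ in the equation and match powers of $h$. Each $z^{(j)}$ starts at $0$ and solves the linearised equation, with a source that is a polynomial with bounded coefficients in the previous ones. By \eqref{U} and induction, all the $z^{(j)}$ are bounded. So $y$ is an $O(h^{k+1})$-solution, and Lemma \ref{stability} applies again.
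\end{proof}

\subsection{Error bounds for the closures}

\begin{theorem}[\textbf{Main result: orders of accuracy}]\label{main}
Assume (Reg), and (Stab) if $T=\infty$. For every $s\ge0$ there is a constant $C$ such that, for all $d\ge2$ and all functions $f$ with $|f|\le1$ that depend on a subtree with at most $s$ edges,
\[
\sup_{t<T}|\pi_t(f)-\pi^{\PA}_t(f)|\le\frac C{d^2},\qquad
\sup_{t<T}|\pi_t(f)-\pi^{\AME}_t(f)|\le\frac C{d^3}.
\]
Moreover, $(\pi^{\PA}_t)_{t<T}$ and $(\pi^{\AME}_t)_{t<T}$ have tree decay.
\end{theorem}

\begin{proof}
We may assume that $d$ is large. Let $(\hat\pi,k)$ be $(\pi^{\PA},1)$ or $(\pi^{\AME},2)$, and put $y(t)=Z_k(\hat\pi_t)$. Sets with $s(A)\le1$ lie in an edge and sets with $s(A)\le2$ lie in a star. So all components of $y$ satisfy \eqref{cumeq}. Let $[0,t_1)\subset[0,T)$ be the largest interval on which
\begin{equation}\label{boot}
|y(t)-\bar z(t)|\le3C_*h .
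\end{equation}
By \eqref{Lambda}, the edge law of $\hat\pi_t$ is bounded away from zero on this interval.

\emph{Step 1: $\hat\pi_t$ has tree decay on $[0,t_1)$, with constants independent of $t_1$.} For the PA this follows from \eqref{boot} and Lemma \ref{extension}(i).

For the AME, exchangeability of the leaves gives
\[
\bE[\mathbf 1_{x_0=a,x_1=b}\,Y_0]=(1-h)\,\bE[\mathbf 1_{x_0=a,x_1=b}\,\eta_2]+O(h),\qquad
\bE|Y_0|^2\le C\big(h+|\kappa_{\{1,2\}}|\big).
\]
Since $\eta_2$ is centred, every term in the cumulant expansion of $\bE[\mathbf 1_{x_0=a,x_1=b}\,\eta_2]$ contains a factor $\kappa_B$ with $B\subset\{0,1,2\}$ and $|B|\ge2$. By \eqref{boot}, both displayed quantities are therefore $O(h)$. A first-order Taylor expansion of $Q$ in \eqref{Gamma} now yields
\[
\Gamma_t(b)=Q(m(t))+O(h)\qquad\text{for all }b\in S .
\]
Each leaf has a single neighbour, so the leaves satisfy hypothesis (ii) of Theorem \ref{decay}. They also satisfy hypothesis (i). For $T<\infty$ this holds because $\Gamma_t(b)$ is a rate matrix. For $T=\infty$ it holds because $\|e^{r\Gamma_t(b)}\|_{V\to V}\le e^{-(c-Ch)r}$. The centre satisfies both hypotheses, as it does for the original process. Theorem \ref{decay} on the star and Lemma \ref{extension}(ii) complete this step.

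\emph{Step 2: conclusion.} By Step 1 and Lemma \ref{consistency}(i), $y$ is a $Ch^{k+1}$-solution on $[0,t_1)$. Since $k\ge1$, Lemma \ref{stability} gives
\[
|y-\bar z|\le C_*(h+Ch^{k+1})\le2C_*h
\]
for large $d$. This is strictly better than \eqref{boot}, so $t_1=T$ by continuity.

The curve $Z_k(\pi_t)$ is also an $O(h^{k+1})$-solution. By Lemma \ref{stability},
\begin{equation}\label{diff}
\kappa_A(\pi_t)-\kappa_A(\hat\pi_t)=O(h^{k+1})
\end{equation}
whenever $s(A)\le k$. If $s(A)>k$, both terms are $O(h^{k+1})$ by tree decay. So \eqref{diff} holds for all $A$, and the moment--cumulant formula finishes the proof.
\end{proof}

\subsection{Leading errors for the contact process}

\begin{theorem}[Optimality]\label{sharp}
Consider the contact process with $\lambda>1$ and initial density in $(0,1)$. The three relations \eqref{constants} hold, in the sense that the upper limit as $t\to\infty$ of the absolute value of each remainder has the stated order. In particular, neither exponent in Theorem \ref{main} can be improved for $T=\infty$.
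\end{theorem}

\begin{proof}
Put
\[
\sigma=1/\lambda,\qquad r=1-\sigma,\qquad w=r\sigma,\qquad\theta=1-2r .
\]
Assumption (Stab) holds with equilibrium density $r$. In this proof $\eta_v=x_v-\rho$ and $\kappa_A$ are scalars. We write $O_\infty(h^n)$ for a quantity whose absolute value has upper limit $O(h^n)$ as $t\to\infty$. We write $f\simeq a\,h^n$ for $f=ah^n+O_\infty(h^{n+1})$. We use repeatedly that, for a constant $b>0$,
\begin{equation}\label{relax}
\dot f+bf\simeq a\,h^n\quad\Longrightarrow\quad f\simeq(a/b)\,h^n .
\end{equation}
By Theorems \ref{expansion} and \ref{main}, $\rho=r+O_\infty(h)$ for the process and for both closures.

Let $0,1,2,3$ now denote consecutive vertices of a path. For one vertex and for $|A|\ge2$, equation \eqref{cumeq} reads
\begin{align}
\dot\rho&=\lambda\rho(1-\rho)-\rho-\lambda\kappa_{01},\label{rho}\\
\dot\kappa_A&=-|A|(1+\lambda\rho)\kappa_A+h\sum_{v\in A}\sum_{u\sim v}\Theta_A(v,u),\label{sis}
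\end{align}
where $\Theta_A(v,u)=\lambda(1-\rho)\,\kappa(\eta_u,\eta_{A\setminus v})-\lambda\,\kappa(\eta_v\eta_u,\eta_{A\setminus v})$. We evaluate these terms by the product formula
\begin{equation}\label{prod}
\kappa(\eta_v\eta_u,\cC)=\kappa(\eta_v,\eta_u,\cC)+\sum\kappa(\eta_v,\cC')\,\kappa(\eta_u,\cC''),
\end{equation}
where the sum is over ordered splittings of the list $\cC$ into two nonempty parts. A repeated vertex is removed by using \eqref{prod} with $u=v$, together with $\eta_u^2=\rho(1-\rho)+(1-2\rho)\eta_u$.

If $v'$ is a neighbour of $v$ outside $\tau(A)$, then
\begin{equation}\label{outside}
\Theta_A(v,v')=\lambda(1-\rho)\kappa_{(A\setminus v)\cup v'}-\lambda\kappa_{A\cup v'}-\lambda\sum\kappa_B\kappa_{B'} .
\end{equation}
Here $B\ni v$ and $B'\ni v'$ are non-singleton sets that partition $A\cup v'$. The trees $\tau(B)$ and $\tau(B')$ both contain $v$, so together they cover $\tau(A\cup v')$. Thus every term of \eqref{outside} is $O(h^{s(A)+1})$.

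\emph{Step 1: cumulants of the process.} By \eqref{outside}, only the pairs with $u\in\tau(A)$ contribute to the sum in \eqref{sis} at order $h^{s(A)}$. Using \eqref{prod}, tree decay and \eqref{relax}, we find successively that $\kappa_A\simeq k_Ah^{s(A)}$, where
\begin{align*}
2\lambda k_{01}&=2w,\qquad 2\lambda k_{02}=2k_{01},\qquad 2\lambda k_{03}=2k_{02},\\
3\lambda k_{012}&=2(\theta k_{01}-rk_{01}),\\
3\lambda k_{013}&=\theta k_{02}-rk_{02}-\lambda k_{01}^2+k_{012},\\
4\lambda k_{0123}&=2(\theta k_{012}-rk_{012}-\lambda\theta k_{01}^2).
\end{align*}
On each right-hand side the terms come, in this order, from $(v,u)=(0,1)$, $(1,0)$, $(1,2)$ and $(3,2)$. A factor $2$ accounts for the mirror images of the listed pairs. Since $\lambda w=r=(1-\theta)/2$, the solution is
\begin{equation}\label{true}
\begin{gathered}
k_{01}=w\sigma,\qquad k_{02}=w\sigma^2,\qquad k_{012}=w\sigma^2\big(\theta-\tfrac13\big),\\
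k_{03}=w\sigma^3,\qquad k_{013}=w\sigma^3\big(\theta-\tfrac49\big),\qquad k_{0123}=w\sigma^3\big(\theta^2-\tfrac34\theta+\tfrac1{12}\big).
\end{gathered}
\end{equation}
Linearising \eqref{rho} at $r$ gives $\rho-r\simeq-(k_{01}/r)h=-\sigma^2h$. This is the first line of \eqref{constants}.

\emph{Step 2: the first cumulants that the closures get wrong.} By \eqref{diff}, the PA has the correct coefficient $k_{01}$, and the AME has the correct $k_{01}$, $k_{02}$ and $k_{012}$. For the closure under consideration, write $\kappa=\kappa_{01}$, $q=\rho(1-\rho)$ and $\vartheta=1-2\rho$. Let $\delta$ denote the value for the process minus the value for the closure.

Under the PA, $x_0$ and $x_2$ are conditionally independent given $x_1$, and $\bE[\eta_0|x_1]=\kappa\eta_1/q$. Hence $\kappa_{02}=\kappa^2/q$ and $\kappa_{012}=\vartheta\kappa^2/q$. Comparing with \eqref{true},
\begin{equation}\label{dPA}
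\delta\kappa_{02}\simeq0\cdot h^2,\qquad\delta\kappa_{012}\simeq-\tfrac13w\sigma^2h^2 .
\end{equation}

Under the AME, $x_0$ and $x_3$ are conditionally independent given $(x_1,x_2)$. Write
\[
\bE[\eta_0\,|\,x_1,x_2]=\alpha\eta_1+\beta\eta_2+\gamma(\eta_1\eta_2-\kappa).
\]
Taking covariances with $\eta_1$, $\eta_2$ and $\eta_1\eta_2$ gives
\begin{gather*}
q\alpha+\kappa\beta+\vartheta\kappa\gamma=\kappa,\qquad
\kappa\alpha+q\beta+\vartheta\kappa\gamma=\kappa_{02},\\
\vartheta\kappa(\alpha+\beta)+(q^2+\vartheta^2\kappa-\kappa^2)\gamma=\kappa_{012}.
\end{gather*}
Therefore $\alpha=\kappa/q+O(h^3)$, $\beta=O_\infty(h^3)$ and $\gamma\simeq-\frac{\sigma^2}{3w}h^2$. By reflection symmetry,
\[
\bE[\eta_0\eta_3\,|\,x_1,x_2]=\alpha^2\eta_1\eta_2+\alpha\gamma(\eta_1^2\eta_2+\eta_1\eta_2^2)+O_\infty(h^4).
\]
Multiply by $1$, $\eta_1$ and $\eta_1\eta_2$, and take expectations. In the last case subtract the products of pair cumulants, whose sum is $\kappa^2+O(h^4)=\alpha^2q^2+O(h^4)$. Up to $O_\infty(h^4)$ we obtain
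\[
\kappa_{03}=\alpha^2\kappa,\qquad\kappa_{013}=\alpha^2\vartheta\kappa+\alpha\gamma q^2,\qquad\kappa_{0123}=\alpha^2\vartheta^2\kappa+2\alpha\gamma\vartheta q^2 .
\]
The coefficients of $w\sigma^3h^3$ in these expressions are $1$, $\theta-\frac13$ and $\theta^2-\frac23\theta$. Comparing with \eqref{true},
\begin{equation}\label{dAME}
\delta\kappa_{03}\simeq0\cdot h^3,\qquad\delta\kappa_{013}=\delta\kappa_{023}\simeq-\tfrac19w\sigma^3h^3,\qquad\delta\kappa_{0123}\simeq\tfrac16rw\sigma^3h^3 .
\end{equation}

\emph{Step 3: propagation to the density.} Take $k=1$ for the PA and $k=2$ for the AME, and let $A$ lie in an edge or a star respectively. Subtract equations \eqref{rho}--\eqref{sis} for the closure from those for the process. All differences are $O(h^{k+1})$ by \eqref{diff}. A difference multiplied by $h$ or by a non-singleton cumulant is then $O(h^{k+2})$. In view of \eqref{outside}, we are left with
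\begin{align}
\tfrac d{dt}\delta\rho&=-\lambda r\,\delta\rho-\lambda\,\delta\kappa_{01}+O_\infty(h^{k+2}),\label{drho}\\
\tfrac d{dt}\delta\kappa_A&=-|A|\lambda\,\delta\kappa_A+\sum_{v\in A}\big(\delta\kappa_{(A\setminus v)\cup v'}-\lambda\,\delta\kappa_{A\cup v'}\big)+O_\infty(h^{k+2}).\label{dk}
\end{align}

For the PA, \eqref{dPA} and \eqref{dk} give $\delta\kappa_{01}\simeq\frac13w\sigma^2h^2$. Then \eqref{drho} gives $\delta\rho\simeq-\frac13\sigma^3h^2$, which is the second line of \eqref{constants}.

For the AME, first let $\tau(A)$ consist of three edges with a common vertex. All sets in the sum in \eqref{dk} then have $s=4$, so $\delta\kappa_A=O_\infty(h^4)$. It follows that the middle vertex contributes nothing to \eqref{dk} for $A=\{0,1,2\}$. From \eqref{dAME} we now get
\begin{align*}
\delta\kappa_{02}&\simeq\tfrac19w\sigma^3h^3,\\
\delta\kappa_{012}&\simeq\tfrac23\big(-\tfrac\sigma9-\tfrac r6\big)w\sigma^3h^3,\\
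\delta\kappa_{01}&\simeq\big(\tfrac\sigma9+\tfrac{2\sigma}{27}+\tfrac r9\big)w\sigma^3h^3=\tfrac{3+2\sigma}{27}\,w\sigma^3h^3 .
\end{align*}
Finally \eqref{drho} gives $\delta\rho\simeq-\frac{3+2\sigma}{27}\sigma^4h^3$, which is the third line of \eqref{constants}.
\end{proof}

\section{Proof of Theorem \ref{decay}}\label{proof}

Fix $A$ with $s=s(A)\ge1$, and let $E_0$ be the edge set of $\tau(A)$. Constants in this section depend only on $s$ and on the data listed in the theorem. In particular they do not depend on $G$. Since $\kappa_A$ is bounded in terms of $s$, we may assume that $d$ is large.

\medskip
\noindent\emph{\textbf{Cutting edges.}} For $\varepsilon\in\{0,1\}^{E_0}$, define $Q^\varepsilon_v$ by replacing the argument $x_u$ of $Q_v$ by $o$ whenever $uv\in E_0$ and $\varepsilon_{uv}=0$. Let $X^\varepsilon$ be the corresponding chain, with the given initial law, and let $L^\varepsilon_t$ be its generator. If $\varepsilon_e=0$, the two sides of $e$ evolve independently.

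Fix $t<t_1$ and a function $f$ of the states in $\tau(A)$ with $|f|\le1$. For $0\le r\le t$ put
\[
\phi(r,x,\varepsilon)=\bE\big[f(X^\varepsilon_t)\,\big|\,X^\varepsilon_{t-r}=x\big],\qquad\text{so that}\qquad\partial_r\phi=L^\varepsilon_{t-r}\phi .
\]
By Lemma \ref{cut}, it suffices to prove that
\begin{equation}\label{goal}
\sup_{x,\varepsilon}|\nabla_E\phi(t,x,\varepsilon)|\le Ch^{|E|}\qquad\text{for }\emptyset\ne E\subset E_0 .
\end{equation}

Let $I$ be a set of neighbours of $v$, and let $J\subset E_0$ be a set of edges at $v$. Let $n(I,J)$ be the number of neighbours $u$ of $v$ such that $u\in I$ or $uv\in J$. Applied to $Q_v^\varepsilon$, each of $\nabla_u$, $\nabla_{uv}$ and $\nabla_u\nabla_{uv}$ gives $\varepsilon_{uv}$ times a difference in the argument $x_u$. Hypothesis (ii) therefore implies
\begin{equation}\label{Qdiff}
|\nabla_I\nabla_JQ^\varepsilon_v|\le K_{n(I,J)}h^{n(I,J)}\qquad\text{if }n(I,J)\ge1 .
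\end{equation}

\medskip
\noindent\emph{\textbf{Mixed differences of the backward solution.}} Identify $V$ with the functions on $S$ that vanish at $o$. Let $B$ be a set of vertices and let $E\subset E_0$, with $|B|+|E|\le s$. For fixed $\varepsilon$ and fixed states outside $B$, the function $\nabla_B\nabla_E\phi(r)$ of $x_B$ is an element of $V^{\otimes B}$. We give this space the injective tensor norm, for which an operator acting on one factor keeps its norm. Let $D_{B,E}(r)$ be the maximum of this norm over $\varepsilon$ and the states outside $B$. It is equivalent to the supremum norm of $\nabla_B\nabla_E\phi(r)$, up to constants.

Put $Z=B\cup E$. We have $L^\varepsilon\phi=\sum_vQ^\varepsilon_v\cdot\phi$, where the dot means that the matrix acts on the variable $x_v$. The matrix itself does not depend on $x_v$. Rule \eqref{leibniz} holds for spin and edge variables alike, so
\begin{equation}\label{split}
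\nabla_{Z\setminus v}(Q^\varepsilon_v\cdot\phi)=(R_ZQ_v^\varepsilon)\cdot\nabla_{Z\setminus v}\phi+\sum_{\emptyset\ne W\subset Z\setminus v}(\nabla_WR_{Z\setminus W}Q^\varepsilon_v)\cdot\nabla_{Z\setminus(W\cup v)}\phi .
\end{equation}
To obtain $\partial_r\nabla_Z\phi$, we apply $\nabla_v$ to \eqref{split} when $v\in B$, and then sum over $v$. All matrices in \eqref{split} have zero row sums. So we may insert $\nabla_v$ in front of the functions on which they act.

Consider the first term of \eqref{split}. The matrix $R_ZQ_v^\varepsilon$ does not depend on $x_B$. Summed over $v\notin B$, these terms form a Markov generator in the states outside $B$, acting on the $V^{\otimes B}$-valued function $\nabla_Z\phi$. Its evolution does not increase the norm defining $D_{B,E}$. For $v\in B$, the term is the action of $R_ZQ^\varepsilon_v$ on the factor $v$ of $V^{\otimes B}$, which contracts at rate $c/2$ by hypothesis (i). Logarithmic norms are subadditive. Hence the first terms together generate an evolution that never increases the norm, and that contracts it at rate $c/2$ if $B\neq\emptyset$.

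The other terms vanish unless $W=I\cup J$, where $I\subset B$ consists of neighbours of $v$ and $J\subset E$ consists of edges at $v$. By \eqref{Qdiff}, their total norm is at most
\begin{equation}\label{source}
C\sum_{v,I,J}h^{n(I,J)}D_{(B\setminus I)\cup v,\,E\setminus J}(r),
\end{equation}
where $I$ and $J$ are not both empty. The pairs $(B',E')$ occurring here satisfy $B'\ne\emptyset$ and $|B'|+|E'|\le|B|+|E|$. The system is therefore closed.

For $B\neq\emptyset$ put $a_{B,E}=\int_0^tD_{B,E}(r)\,dr$. Variation of constants and \eqref{Lambda} give
\begin{equation}\label{a}
a_{B,E}\le\Lambda D_{B,E}(0)+C\Lambda\sum_{v,I,J}h^{n(I,J)}\,a_{(B\setminus I)\cup v,\,E\setminus J}.
\end{equation}
The initial term is bounded, and it vanishes unless $E=\emptyset$ and $B\subset\tau(A)$.

\medskip
\noindent\emph{\textbf{An $\ell^2$ estimate.}} The constant $C\Lambda$ need not be small, so \eqref{a} is not a contraction in the supremum norm over $B$. We use instead
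\[
\cN_E=\Big(\sum_{1\le|B|\le s-|E|}a_{B,E}^2\Big)^{1/2},
\]
which is finite because $G$ is finite. For fixed $J$, regard the sum in \eqref{a} as a nonnegative matrix with rows indexed by $B$ and columns by $B'=(B\setminus I)\cup v$. By the Schur test, a matrix with row sums at most $\alpha$ and column sums at most $\beta$ has $\ell^2$ norm at most $\sqrt{\alpha\beta}$.

In a given row there are boundedly many choices of $I\subset B$. In a given column there are boundedly many choices of $v\in B'$, and $(B',v,I)$ determines $B$ up to two possibilities. Choose a root of $G$, and split the matrix into four parts.
\begin{enumerate}
\item $J=\emptyset$, $I=\{u\}$, and $v$ is the parent of $u$. The row sums are $O(h)$ and the column sums are $O(1)$.
\item $J=\emptyset$, $I=\{u\}$, and $v$ is a child of $u$. The row sums are $O(1)$ and the column sums are $O(h)$.
\item $J=\emptyset$ and $|I|\ge2$. Two vertices of a tree have at most one common neighbour, so $I$ determines $v$ and the row sums are $O(h^2)$. Given $v$, there are at most $d^i$ sets $I$ of size $i$, so the column sums are $O(1)$.
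\item $J\ne\emptyset$. There are at most two choices of $v$, so the row sums are $O(h^{|J|})$. Given $v$, there are $O(d^i)$ sets $I$ with $n(I,J)=|J|+i$, so the column sums are also $O(h^{|J|})$.
\end{enumerate}
The first three parts have norm $O(h^{1/2})$, and the fourth has norm $O(h^{|J|})$. Thus \eqref{a} implies
\[
\cN_E\le C\,\mathbf 1_{E=\emptyset}+Ch^{1/2}\cN_E+C\sum_{\emptyset\ne J\subset E}h^{|J|}\cN_{E\setminus J}.
\]
For large $d$ the second term can be absorbed into the left-hand side. Induction on $|E|$ then gives $\cN_E\le Ch^{|E|}$.

Finally take $B=\emptyset$ and $E\ne\emptyset$. Then $D_{\emptyset,E}(0)=0$, and in \eqref{source} we have $I=\emptyset$ and $J\neq\emptyset$. Integrating over $[0,t]$ gives
\[
D_{\emptyset,E}(t)\le C\sum_{\emptyset\ne J\subset E}h^{|J|}\cN_{E\setminus J}\le Ch^{|E|}.
\]
This is \eqref{goal}, and Theorem \ref{decay} follows.\qed

\end{document}
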